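\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\mc}{\mathcal}

\begin{document}
\allowdisplaybreaks
\title{A Sharp Bound on the Degrees-of-Freedom of Many-User Gaussian Interference Channels with Integer Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etkin and Ordentlich proved that a real, scalar Gaussian interference channel with $K>2$ users and non-zero rational gains has fewer than $K/2$ degrees-of-freedom. We determine how many fewer when $K$ is large. The largest degrees-of-freedom of a $K$-user channel whose gains are non-zero integers of magnitude at most $N$ is
\[
\frac{K}{2+\left(\frac12+o(1)\right)\frac{\log K}{\log N}},
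\]
where $o(1)\to0$ as $K\to\infty$, uniformly over all $N\ge2$. For fixed $N$ this is asymptotic to $2K\log N/\log K$, and for $N=K^\alpha$ to $2\alpha K/(4\alpha+1)$. The converse combines entropy inequalities for sums of dilates with the divisor bound and Minkowski's second theorem.
\end{abstract}

\section{Introduction}

In a real, scalar, time-invariant Gaussian interference channel (GIFC), $K$ transmitters send independent messages to their respective receivers over a shared medium. At each time, receiver $i$ observes
\[
Y_i=\sum_{j=1}^K h_{ij}X_j+Z_i ,
\]
where $X_j$ is the symbol of transmitter $j$ and $Z_i$ is standard Gaussian noise. The matrix $H=(h_{ij})$ is known to everyone, and is called \emph{fully connected} if it has no zero entry. If $C(H,P)$ is the sum capacity when each transmitter has power $P$, the degrees-of-freedom of the channel is
\begin{equation}\label{eq:dof}
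\DoF(H)=\limsup_{P\to\infty}\frac{C(H,P)}{\frac12\log P}.
\end{equation}

Every fully connected channel with $K\ge2$ satisfies $\DoF(H)\le K/2$ \cite{HN}. Interference alignment \cite{CJ,CJS} showed that this bound can be approached, and it is attained for almost every $H$ \cite{MGMK}. Etkin and Ordentlich \cite{EO} discovered that attaining it is an arithmetic matter. They proved that $\DoF(H)=K/2$ if the cross gains are non-zero rationals and the direct gains are algebraic irrationals, but that $\DoF(H)<K/2$ if $K>2$ and all gains are non-zero rationals. Wu, Shamai and Verd\'u \cite{WSV} treated the rational case by entropy inequalities. They obtained a loss inversely proportional to the logarithm of the gains, as anticipated in \cite[Remark~1]{EO}. Later work gave entropy formulas for $\DoF(H)$ and algebraic conditions for $\DoF(H)=K/2$ \cite{SB,GSJBS}.

The converse of \cite{EO} is proved for three users and then averaged over triples. Any three users can share one degree-of-freedom, so no argument of this type can give a bound below $K/3$. It therefore leaves open whether gains with a fixed number of bits support degrees-of-freedom linear in $K$. We show that they do not, and we find the asymptotic tradeoff between the number of users and the size of the gains, including its constant.

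Multiplying $H$ by a non-zero scalar does not change \eqref{eq:dof}, so a rational matrix may be assumed to have integer entries. Let $D(K,N)$ be the maximum of $\DoF(H)$ over all $K\times K$ matrices with entries in $\{\pm1,\dots,\pm N\}$. Let $H_{p,q}$ be the $K\times K$ matrix with $p$ on the diagonal and $q$ elsewhere.

\begin{theorem}\label{thm:ach}
Let $K\ge2$, and let $p,q$ be coprime integers with $q\ge2$. Then
\[
\DoF(H_{p,q})\ge \frac{K}{2+\dfrac{\log(3K/2)}{2\log q}} .
\]
\end{theorem}

\begin{theorem}\label{thm:conv}
For every $\delta\in(0,1)$ there is a $K_0$ such that, for all $K\ge K_0$ and all $N\ge2$, every $K\times K$ matrix $H$ with entries in $\{\pm1,\dots,\pm N\}$ satisfies
\[
\DoF(H)\le \frac{K}{2+(1-\delta)\dfrac{\log K}{2\log N}} .
\]
\end{theorem}

The threshold $K_0$ does not depend on $N$. Taking $p=1$ and $q=N$ in Theorem~\ref{thm:ach} gives the following.

\begin{corollary}\label{cor:main}
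As $K\to\infty$, uniformly in $N\ge2$,
\[
\frac{K}{D(K,N)}=2+\Big(\frac12+o(1)\Big)\frac{\log K}{\log N}.
\]
In particular:
\begin{enumerate}
\item if $\log N/\log K\to0$, then $D(K,N)\sim 2K\log N/\log K$;
\item if $\log N/\log K\to\alpha\in(0,\infty)$, then $D(K,N)/K\to 2\alpha/(4\alpha+1)$;
\item if $\log N/\log K\to\infty$, then $K/2-D(K,N)\sim K\log K/(8\log N)$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:ach} is a short application of known coding techniques \cite{CJS,EO,SB}. The main contribution is Theorem~\ref{thm:conv}, which turns the strict inequality of \cite[Theorem~2]{EO} into an asymptotically optimal bound. The constant $1/2$ reflects the fact that $K$ independent interferers have about $\sqrt K$ times the amplitude of one. Theorem~\ref{thm:conv} says that no arrangement of the gains and no code, of any block length, avoids this cost.

Section~\ref{sec:not} fixes notation. Sections~\ref{sec:ach} and~\ref{sec:conv} prove Theorems~\ref{thm:ach} and~\ref{thm:conv}, each starting with an outline. Section~\ref{sec:ex} treats the channels $H_{p,q}$ for fixed $p$ and $q$, and Section~\ref{sec:concl} lists what remains open.

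\section{Notation and definitions}\label{sec:not}

Logarithms are to base two unless another base is shown. We write $H(\cdot)$, $h(\cdot)$ and $I(\cdot\,;\cdot)$ for entropy, differential entropy and mutual information, and $\|\cdot\|$ for the Euclidean norm. Our gain matrix is the transpose of the one in \cite{EO}.

A code of block length $n$ maps each of $K$ independent, uniform messages to a codeword in $\mathbb R^n$ of squared norm at most $nP$. The noise is independent over time and receivers. A rate vector is achievable if there are codes of these rates for which the average error probability of every receiver tends to zero. The supremum of the sum of achievable rates is $C(H,P)$.

We use the standard bound \cite[Problem~8.7]{CT} that a random vector $X$ in $\Z^n$ with average coordinate variance at most $\sigma^2$ satisfies
\begin{equation}\label{eq:maxent}
H(X)\le \frac n2\log\Big(2\pi e\Big(\sigma^2+\frac1{12}\Big)\Big).
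\end{equation}

\section{Integer GIFCs with many degrees-of-freedom}\label{sec:ach}

In the channel $H_{p,q}$, integer inputs produce interference that is a multiple of $q$. A receiver can therefore read an input from $\{0,\dots,q-1\}$ by reducing modulo $q$. Repeating this on many signal levels, as in \cite{CJS} and \cite[Section~5]{EO}, yields degrees-of-freedom. The result we need for this last step is due to Stotz and B\"olcskei \cite[Proposition~1]{SB}: for every real matrix $H$, all independent, finite-valued real random variables $W_1,\dots,W_K$, and every $L>0$,
\begin{equation}\label{eq:SB}
\DoF(H)\ge\sum_{i=1}^K\left[\min\Big\{\frac{H(\sum_j h_{ij}W_j)}{L},1\Big\}-\min\Big\{\frac{H(\sum_{j\ne i}h_{ij}W_j)}{L},1\Big\}\right].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Let the $W_j$ be uniform on $\{0,\dots,q-1\}$, and let $E$ be the entropy of a sum of $K-1$ of them. By \eqref{eq:maxent},
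\[
E\le\tfrac12\log(2\pi e\,Kq^2/12)\le\log q+\tfrac12\log(3K/2).
\]
Since $\gcd(p,q)=1$, the output $pW_i+q\sum_{j\ne i}W_j$ determines $W_i$, so its entropy is $\log q+E$. With $L=\log q+E$, inequality \eqref{eq:SB} gives $\DoF(H_{p,q})\ge K\log q/(\log q+E)$.
\end{proof}

\section{Degrees-of-freedom for arbitrary integer $H$}\label{sec:conv}

We first outline the proof of Theorem~\ref{thm:conv}. Most of the work concerns $K$ users who each have at least $R$ degrees-of-freedom. Put
\[
t=\frac{\log K}{2\log N},\qquad\text{so that } N^t=\sqrt K.
\]
We want to show that the interference at some receiver has normalized entropy at least about $(1+t)R$. The desired signal adds another $R$, so this gives $1/R\gtrsim 2+t$.

The interference at a receiver is a sum of $K-1$ independent terms. We show that it \emph{absorbs} integer multiples of a typical term, up to a factor of about $\sqrt K$: adding an independent copy of such a multiple barely changes its entropy. The entropy of a sum of multiples of size up to $\rho$ behaves concavely in $\log\rho$. It is therefore enough to exhibit a large entropy using multiples of size up to $N$, and then interpolate.

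How we do this depends on $N$. For $N$ below $\sqrt K$, repeated pigeonholing on the gains produces a chain of users, each of whom adds entropy $R$. For $N$ between $\sqrt K$ and $K/2$, one repeated gain in a row suffices. When $N$ exceeds every power of $K$, averaging over a column takes the place of a repeated gain. The hardest case is $N=K^\alpha$ with $1\le\alpha<\infty$. Here no gain need be repeated, and the errors from averaging are too large. We use a repeated greatest common divisor, together with the entropy inequality in Lemma~\ref{lem:three}.

Several ingredients have familiar models. The chain combines the greedy proof of Ramsey's theorem with the acyclic bound of index coding \cite{BBJK}. The interpolation resembles the alignment chain bounds of \cite{BKL,MCJ}. Expanding a multiplier in digits is the idea behind the sum-of-dilates bounds of \cite{Buk,WSV}.

\subsection{Supporting information theoretic results}

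The first lemma removes the noise, as in \cite[Lemma~4]{EO}, and passes to the limit of large power.

\begin{lemma}\label{lem:limit}
Let $H$ be an integer matrix. There are a sequence of powers $P\to\infty$, block lengths $n=n(P)$, and independent, finite-valued random vectors $X_1,\dots,X_K\in\Z^n$ with the following properties. For every finite family of integer linear forms in independent copies of $X_1,\dots,X_K$, the joint entropy divided by $\frac n2\log P$ has a limit, denoted by $\Phi$. For a single form, $\Phi\le1$. Finally,
\begin{equation}\label{eq:limit}
\DoF(H)\le\sum_{i=1}^K\Big[\Phi\Big(\sum_j h_{ij}X_j\Big)-\Phi\Big(\sum_{j\neq i}h_{ij}X_j\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\max|h_{ij}|$, and choose powers along which the limit superior in \eqref{eq:dof} is attained. For each of them, Fano's inequality gives a code whose codewords $\tilde X_j$ satisfy $\sum_iI(\tilde X_i;Y_i)\ge n(C(H,P)-1)$. Obtain $X_j$ by rounding the coordinates of $\tilde X_j$ toward zero, and put $\bar Y_i=\sum_jh_{ij}X_j$. Then $Y_i=\bar Y_i+E_i+Z_i$, where the coordinates of $E_i$ have magnitude at most $KN$. Hence
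\begin{align*}
I(\tilde X_i;Y_i)&\le I(\tilde X_i;\bar Y_i)+I(\tilde X_i;Y_i\mid\bar Y_i)\\
&\le H(\bar Y_i)-H\Big(\sum_{j\ne i}h_{ij}X_j\Big)+h(E_i+Z_i)-h(Z_i).
\end{align*}
The last difference is at most $\frac n2\log(1+K^2N^2)$. Since $\|X_j\|^2\le nP$, inequality \eqref{eq:maxent} bounds the entropy of any fixed form by $\frac n2(\log P+O(1))$. There are countably many finite families of forms, so all the limits exist along a diagonal subsequence.
\end{proof}

Every linear entropy inequality passes to $\Phi$. We use the following shorthand. A \emph{sum} is a formal expression $A=c_1x_{j_1}+\dots+c_mx_{j_m}$ with integer coefficients, in which \emph{each term stands for a fresh independent copy} of the corresponding input. We write $A+B$ for the concatenation of two sums, $k*A$ for $A+\dots+A$ with $k$ summands, and $cA$ for $A$ with all coefficients multiplied by $c$. Thus $2*A$ and $2A$ are different. Define
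\[
\Delta(A\mid B)=\Phi(A+B)-\Phi(B),
\]
which is the normalized limit of $I(A;A+B)$. With
\[
S_i=\sum_{j\ne i}h_{ij}x_j,\qquad R_i=\Delta(h_{ii}x_i\mid S_i),
\]
inequality \eqref{eq:limit} reads $\DoF(H)\le\sum_iR_i$.

\begin{lemma}\label{lem:rules}
For sums $A,A',B,C$ and integers $a,a'$:
\begin{enumerate}
\item[(a)] $\Phi(aA)=\Phi(A)$ if $a\ne0$, $\ 0\le\Delta(A\mid B)\le\Phi(A)$, and $\Phi(A)\le\Phi(B)+\Delta(A\mid B)$;
\item[(b)] $\Delta(A\mid B+C)\le\Delta(A\mid B)\le\Delta(A+A'\mid B)\le\Delta(A\mid B)+\Delta(A'\mid B)$;
\item[(c)] $\Delta(\pm A\mid C)\le\Delta(A\mid B)+\Delta(B\mid C)$;
\item[(d)] $\Delta((a+a')A\mid B+C)\le\Delta(aA\mid B)+\Delta(a'A\mid C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) are standard; see \cite{Ruz,Tao}. Part (a) is elementary, and the first inequality of (b) is data processing. The rest of (b) follows from $\Delta(A+A'\mid B)=\Delta(A\mid B)+\Delta(A'\mid A+B)$. For (c) with the plus sign,
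\[
\Delta(A\mid C)\le\Delta(A+B\mid C)=\Delta(B\mid C)+\Delta(A\mid B+C)\le\Delta(B\mid C)+\Delta(A\mid B).
\]
With the minus sign, (c) is the entropic Ruzsa triangle inequality $H(C-A)+H(B)\le H(C+B)+H(B+A)$ for independent $A,B,C$.

For (d), observe one copy of $A$ through both $aA+B$ and $a'A+C$. The two observations are conditionally independent given $A$, so
\[
I(A;(a+a')A+B+C)\le I(A;aA+B,\,a'A+C)\le I(A;aA+B)+I(A;a'A+C).\qedhere
\]
\end{proof}

We use (a) and (b) without further comment. Adding summands one at a time and applying (b) gives
\begin{equation}\label{eq:chainrule}
\sum_{l=1}^r\Delta\Big(A_l\Bigm|\sum_{l'\ne l}A_{l'}\Big)\le1,
\qquad (k-1)\,\Delta(A\mid k*A)\le\Phi(k*A)-\Phi(A).
\end{equation}
The first inequality implies $\Delta(A\mid k*A)\le1/k$.

We also need one quantity that involves several forms. Take a non-empty list of pairs $(a_1;A_1),\dots,(a_m;A_m)$, where the $a_s$ are non-zero integers and the $A_s$ are sums. Let $\xi_1,\dots,\xi_m$ be independent realizations of the $A_s$, and set
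\[
\Gamma\big((a_1;A_1),\dots,(a_m;A_m)\big)=\sum_s\Phi(A_s)-\Phi\big((a_{s'}\xi_s-a_s\xi_{s'})_{s<s'}\big).
\]
If the $A_s$ were subspaces and $\Phi$ were dimension, this would be the dimension of $\bigcap_sa_s^{-1}A_s$. When every $A_s$ equals $V$, we write $\Gamma_V(a_1,\dots,a_m)$. Scaling all the $a_s$ by a common factor does not change $\Gamma$, and
\begin{equation}\label{eq:two}
\Gamma\big((a;A)\big)=\Phi(A),\qquad
\Gamma\big((a;A),(-a';A')\big)=\Phi(A)+\Phi(A')-\Phi(a'A+aA').
\end{equation}

\begin{lemma}\label{lem:gamma}
Adding a pair to a list does not increase $\Gamma$. The decrease is at most the decrease caused by adding the same pair to any non-empty sublist.
\end{lemma}

\begin{proof}
Let the new pair have index $0$, and let index $1$ belong to the sublist. Before normalization, the decrease equals
\[
H\Big(\frac{\xi_0}{a_0}-\frac{\xi_1}{a_1}\Bigm|\Big(\frac{\xi_s}{a_s}-\frac{\xi_1}{a_1}\Big)_{s\text{ in the list}}\Big)-H(\xi_0).
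\]
This is non-negative because $\xi_0$ is independent of the other variables. It can only grow when conditions are removed.
\end{proof}

\subsection{Supporting results on sums of dilates}\label{sec:dilates}

In this subsection $K\ge3$, all gains are non-zero integers, and $N\ge2$. We assume that
\begin{equation}\label{eq:standing}
\Delta(h_{ii}x_i\mid S_i)\ge R>0\quad\text{for all } i,\qquad\text{and put }\ \epsilon=1-2R .
\end{equation}
Then $\Phi(x_i)\ge R$ and $\Phi(S_i)\le1-R$, so $\epsilon\ge0$. For distinct users $i,j,k$ and any sum $A$,
\begin{align}
\Delta(h_{kj}x_j\mid h_{ki}x_i)&\le\epsilon,\label{eq:align}\\
\Phi(h_{ii}x_i+h_{ij}x_j)&\ge2R,\label{eq:conflict}\\
\Phi(h_{ii}x_i+A)&\ge\Phi(A)+R-\Delta(A\mid S_i).\label{eq:decode}
\end{align}
Indeed, the left side of \eqref{eq:align} is at most $\Phi(S_k)-\Phi(x_i)$. Inequality \eqref{eq:conflict} follows from $\Delta(h_{ii}x_i\mid h_{ij}x_j)\ge R$, and \eqref{eq:decode} follows from Lemma~\ref{lem:rules}(c).

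We measure absorption at receiver $i$ by
\[
\omega_i(A)=\sup_{c\in\Z\setminus\{0\}}\frac{\Delta(cA\mid S_i)}{|c|}.
\]
Clearly $\omega_i(A+B)\le\omega_i(A)+\omega_i(B)$ and $\omega_i(cA)\le|c|\,\omega_i(A)$. The next lemma is the source of the factor $\sqrt K$.

\begin{lemma}\label{lem:absorb}
For every $i$ and every set $\mc J$ of users other than $i$,
\[
\sum_{j\in\mc J}\omega_i(h_{ij}x_j)\le11\,\epsilon\sqrt{|\mc J|}.
\]
\end{lemma}

\begin{proof}
Put $A_j=h_{ij}x_j$ and $\delta_j=\Delta(A_j\mid S_i)$, and order the users $j\ne i$ arbitrarily. For the first of them, $\delta_j\le\epsilon$ by \eqref{eq:align}. For each later one, $\delta_j$ is at most the increase in $\Phi$ when $A_j$ is added to its predecessors. These increases total at most $\Phi(S_i)-R\le\epsilon$. Hence $\sum_j\delta_j\le2\epsilon$.

Let $k\ge2$. Since $\Phi(k*A_j)\le\Phi(S_i)+k\delta_j$, inequality \eqref{eq:chainrule} gives
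\[
\Delta(A_j\mid k*A_j)\le\frac{\epsilon+k\delta_j}{k-1}\le\frac{\epsilon}{k-1}+2\delta_j .
\]
For $c\ne0$, put $B=(|c|k)*A_j$. By Lemma~\ref{lem:rules}(c) and repeated use of Lemma~\ref{lem:rules}(d),
\[
\Delta(cA_j\mid S_i)\le\Delta(|c|A_j\mid B)+\Delta(B\mid S_i)\le|c|\,\Delta(A_j\mid k*A_j)+|c|k\delta_j .
\]
Thus $\omega_i(A_j)\le\epsilon/(k-1)+(k+2)\delta_j$. Sum over a non-empty $\mc J$ with $k=\lceil\sqrt{|\mc J|}\,\rceil+1$. The result is at most $\epsilon(3\sqrt{|\mc J|}+8)$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $b\ge2$ be an integer and let $1\le\rho\le N$. Suppose that a sum $T$ satisfies $\Phi(T)\ge R$ and $\omega_i(T)\le\epsilon/(b\rho)$ for some $i$. Then there are a sum $U$ and a number $\lambda\in[0,1]$ with $\lambda\ge(\log\rho-4\log b)/\log N$ such that
\begin{gather}
\Delta(cT\mid U)\le\gamma:=4\epsilon(1+\log N)/b\qquad\text{for all integers }|c|\le N,\label{eq:U1}\\
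(1-\lambda)\Phi(T)+\lambda\Phi(U)\le1-R+2\epsilon/b.\label{eq:U2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\Phi(b*T)\le\Phi(S_i)+\epsilon\le\Phi(T)+2\epsilon$. By \eqref{eq:chainrule}, $\Delta(T\mid b*T)\le4\epsilon/b$. Define
\[
A=\sum_{0<|d|<b}b*(dT),\qquad U_l=A+bA+\dots+b^lA,\qquad m=\lfloor\log_bN\rfloor,\qquad U=U_m .
\]
An integer $|c|\le N$ can be written as $\sum_{l=0}^md_lb^l$ with $|d_l|<b$. Lemma~\ref{lem:rules}(d) gives $\Delta(cT\mid U)\le\sum_l\Delta(d_lT\mid A)\le4\epsilon(m+1)/b$, which proves \eqref{eq:U1}.

Let $\sigma=\lfloor\log_b\rho\rfloor-3$. If $\sigma\le0$, take $\lambda=0$. Then \eqref{eq:U2} follows from $\Phi(T)\le\Phi(S_i)+\omega_i(T)$. Otherwise $1\le\sigma\le m$, and we take $\lambda=\sigma/m$. In both cases $\lambda$ obeys the stated lower bound. In the second case, $\omega_i(A)\le b^3\omega_i(T)$ gives
\[
\omega_i(U_\sigma)\le2b^{\sigma+2}\epsilon/\rho\le2\epsilon/b,\qquad\text{so}\qquad\Phi(U_\sigma)\le1-R+2\epsilon/b .
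\]
The increments $\Phi(U_{l+1})-\Phi(U_l)=\Delta(A\mid bU_l)$ are non-increasing in $l$. Therefore $\Phi(U_\sigma)\ge(1-\lambda)\Phi(A)+\lambda\Phi(U)$. Since $\Phi(A)\ge\Phi(T)$, this proves \eqref{eq:U2}.
\end{proof}

\begin{lemma}[Chain]\label{lem:chain}
Suppose that the cross gains have magnitude at most $N$ and the direct gains have magnitude at most $N'$. Let $s\ge1$ be an integer with $(2N)^s\le K/3$. Then there are a sum $C$ and a set $\mc P$ of at least $K/(2N)^s$ users such that
\[
\omega_i(C)\le\frac{54\,sN^{s-1}\epsilon}{\sqrt K}\quad(i\in\mc P),\qquad
\Phi(C)\ge sR-\frac{54\,s^2N'N^{s-2}\epsilon}{\sqrt K}.
\]
\end{lemma}

\begin{proof}
Let $C_0$ be the empty sum and $\mc P_0$ the set of all users. We construct $C_l$ and $\mc P_l$ such that $|\mc P_l|\ge K/(2N)^l$ and $\omega_i(C_l)\le54\,lN^{l-1}\epsilon/\sqrt K$ for $i\in\mc P_l$.

Suppose this is done for some $l<s$, and put $p=|\mc P_l|$. Then $p\ge3$ and $p\ge K/N^{2l}$. By Lemma~\ref{lem:absorb} and averaging, some $j\in\mc P_l$ satisfies
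\[
\sum_{i\in\mc P_l\setminus\{j\}}\omega_i(h_{ij}x_j)\le11\epsilon\sqrt{p-1}.
\]
Hence at least $\frac34(p-1)\ge p/2$ of these $i$ have
\[
\omega_i(h_{ij}x_j)\le44\epsilon/\sqrt{p-1}\le54\epsilon/\sqrt p\le54N^l\epsilon/\sqrt K .
\]
At least $p/(2N)$ of them share the same value $a=|h_{ij}|$. Let them form $\mc P_{l+1}$, and put $C_{l+1}=a(x_j+C_l)$. For $i\in\mc P_{l+1}$ we have $\omega_i(C_{l+1})\le\omega_i(h_{ij}x_j)+N\omega_i(C_l)$, which is the required bound. By \eqref{eq:decode},
\[
\Phi(C_{l+1})=\Phi(h_{jj}x_j+h_{jj}C_l)\ge\Phi(C_l)+R-N'\omega_j(C_l).
\]
Summing over $l<s$ proves the lemma with $C=C_s$ and $\mc P=\mc P_s$.
\end{proof}

\subsection{An inequality for three pairs of gains}\label{sec:three}

We now consider a sequence of channels with $K\to\infty$, each with its own function $\Phi$. Inputs, sums and integers may depend on the position in the sequence. We fix a non-principal ultrafilter and take all limits along it, so that every bounded sequence converges. In this subsection, $\Phi$, $\Delta$ and $\Gamma$ denote these limits, and $|c|\le K^{u+o(1)}$ means that $\lim\log_K|c|\le u$.

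For an input $x$ and $u\ge0$, let $\mc B_x(u)$ be the class of sums $c_1x+\dots+c_Mx$ in which $M$ is constant along the sequence and all $|c_l|\le K^{u+o(1)}$. The \emph{profile} of $x$ is
\[
f(u)=\sup\{\Phi(A):A\in\mc B_x(u)\}\in[0,1].
\]

\begin{lemma}\label{lem:concave}
The profile is non-decreasing and concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
Monotonicity is clear, so it suffices to prove midpoint concavity. Let $C=\sum_{l\le M}c_lx\in\mc B_x(u+2v)$ and $E\in\mc B_x(u)$. With $z=\lceil K^v\rceil$, write $c_l=d_l+zd_l'$, where $0\le d_l<z$. For a fixed $k$, put
\[
A=\sum_lk*(d_lx),\qquad A'=\sum_lk*(d_l'x).
\]
Lemma~\ref{lem:rules}(d) gives $\Delta(c_lx\mid A+zA')\le2/k$, so $\Phi(C)\le\Phi(A+zA'+zE)+2M/k$. By Lemma~\ref{lem:rules}(b),
\[
\Phi(A+zA'+zE)+\Phi(zE)\le\Phi(A+zE)+\Phi(zA'+zE).
\]
Both $A+zE$ and $A'+E$ belong to $\mc B_x(u+v)$. Thus $\Phi(C)+\Phi(E)\le2f(u+v)+2M/k$. Let $k\to\infty$ and take suprema.
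\end{proof}

Fix $u>0$, and put $d_f=(f(u)-f(0))/u$. Concavity gives
\begin{equation}\label{eq:slope}
f(u+v')\le f(u+v)+(v'-v)d_f\qquad(0\le v\le v').
\end{equation}
For $\theta>0$, call $V\in\mc B_x(u)$ \emph{$\theta$-maximal} if $\Phi(V)\ge f(u)-\theta$.

We need the following consequence of Minkowski's second theorem \cite{Cas}. If $a\in\Z^m$ is primitive, the integer vectors orthogonal to $a$ form a lattice of covolume $\|a\|$. This lattice therefore contains linearly independent vectors $\ell_1,\dots,\ell_{m-1}$ with
\begin{equation}\label{eq:mink}
\|\ell_1\|\cdots\|\ell_{m-1}\|\le C_m\|a\|,
\end{equation}
where $C_m$ depends only on $m$.

\begin{lemma}\label{lem:bezout}
Fix $m\ge3$. Let $a=(a_1,\dots,a_m)$ have non-zero integer entries with
\[
\gcd(a_1,a_2)=1,\qquad|a_2|\le|a_1|=K^{v+o(1)},\qquad\|a\|\le K^{\beta+o(1)} .
\]
If $V\in\mc B_x(u)$ is $\theta$-maximal, then
\[
\Gamma_V(a_1,a_2)-\Gamma_V(a_1,\dots,a_m)\le f(u)+\beta d_f-f(u+v)+(m-2)\theta .
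\]
\end{lemma}

\begin{proof}
Choose $\ell_1,\dots,\ell_{m-1}$ as in \eqref{eq:mink}, and let $\mu_s=\lim\log_K\|\ell_s\|$. Then $\mu_s\ge0$ and $\sum_s\mu_s\le\beta$. Let $\Lambda$ be the matrix with rows $\ell_s$. Its rows span the rational vectors orthogonal to $a$, including $\ell_0=(a_2,-a_1,0,\dots,0)$. Let $\xi=(\xi_1,\dots,\xi_m)$ consist of independent realizations of $V$. By the definition of $\Gamma$,
\begin{equation}\label{eq:gammadiff}
\Gamma_V(a_1,a_2)-\Gamma_V(a_1,\dots,a_m)=\Phi(\Lambda\xi)-\Phi(\ell_0\cdot\xi)-(m-2)\Phi(V).
\end{equation}

Take any $C=\sum_lc_lx\in\mc B_x(u+v)$. For each $l$ we construct an integer vector $\zeta=\zeta^{(l)}$ close to the line through $a$. Since $\gcd(a_1,a_2)=1$, we can choose $\zeta_1,\zeta_2$ with $a_2\zeta_1-a_1\zeta_2=c_l$. Put $\tau=\zeta_1/a_1$ and $\zeta_s=\lfloor\tau a_s\rfloor$ for $s\ge3$. Then $\zeta_2-\tau a_2=-c_l/a_1$, so every coordinate of $\zeta-\tau a$ has magnitude at most $1+|c_l/a_1|\le K^{u+o(1)}$. Hence
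\[
\ell_0\cdot\zeta^{(l)}=c_l,\qquad|\ell_s\cdot\zeta^{(l)}|\le K^{u+\mu_s+o(1)}\quad(1\le s<m).
\]

Let $X^{(l)}$ be further independent copies of the input $x$, and put $\tilde\xi=\xi+\sum_l\zeta^{(l)}X^{(l)}$. For $s\ge1$, the form $\ell_s\cdot\tilde\xi$ is a sum in $\mc B_x(u+\mu_s)$. By subadditivity and \eqref{eq:slope},
\[
\Phi(\Lambda\tilde\xi)\le\sum_sf(u+\mu_s)\le(m-1)f(u)+\beta d_f .
\]
On the other hand, $\Lambda\tilde\xi$ determines $\ell_0\cdot\tilde\xi$. Conditioning on all the $X^{(l)}$ gives
\[
H(\Lambda\tilde\xi)=H(\ell_0\cdot\tilde\xi)+H(\Lambda\tilde\xi\mid\ell_0\cdot\tilde\xi)\ge H\Big(\sum_lc_lX^{(l)}\Big)+H(\Lambda\xi\mid\ell_0\cdot\xi).
\]
Thus $\Phi(\Lambda\xi)-\Phi(\ell_0\cdot\xi)\le(m-1)f(u)+\beta d_f-\Phi(C)$. Let $\Phi(C)$ approach $f(u+v)$, and substitute in \eqref{eq:gammadiff}.
\end{proof}

The next lemma bounds the entropy of one combination of two signals by the entropies of two other combinations.

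\begin{lemma}\label{lem:three}
Let the inputs $x,x'$ have profiles $f,g$, and let $V\in\mc B_x(u)$ and $V'\in\mc B_{x'}(u)$ be $\theta$-maximal. Let $p_s,q_s$, $s=1,2,3$, be non-zero integers of magnitude at most $K^{\alpha+o(1)}$ such that
\[
\gcd(q_1,q_2)\ \text{divides}\ q_3,\qquad|q_2|,|q_3|\le|q_1| .
\]
Then the numbers $J_s=\Phi(p_sV+q_sV')$ satisfy
\[
J_3\le J_1+J_2-\Phi(V)+\frac\alpha2(d_f+d_g)+3\theta .
\]
\end{lemma}

\begin{proof}
Put $r_s=q_s/\gcd(q_1,q_2)$ and $v=\lim\log_K|r_1|\in[0,\alpha]$. Define
\[
e=J_1+J_2-2\Phi(V)=\sum_{s=1}^2\Delta(q_sV'\mid p_sV),\qquad G=\Delta(q_3V'\mid q_1V'+q_2V').
\]
We prove three inequalities and add them.

First, by Lemma~\ref{lem:rules}(a),(b),
\[
J_3\le\Phi(p_3V+q_1V'+q_2V')+G\le\Phi(p_3V+p_1V+p_2V)+e+G .
\]
The last sum lies in $\mc B_x(u+\alpha)$. By \eqref{eq:slope},
\begin{equation}\label{eq:A}
J_3\le f(u+v)+(\alpha-v)d_f+e+G .
\end{equation}

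Second, $r_1V'+r_2V'+r_3V'\in\mc B_{x'}(u+v)$. Using \eqref{eq:two},
\[
G\le g(u+v)-\Phi(r_1V'+r_2V')=g(u+v)-2\Phi(V')+\Gamma_{V'}(r_1,-r_2).
\]
Apply Lemma~\ref{lem:bezout} to $V'$ with $a=(r_1,-r_2,p_1,p_2,p_3)$ and $\beta=\alpha$. By Lemma~\ref{lem:gamma}, $\Gamma_{V'}(a)\le\Gamma_{V'}(p_1,p_2,p_3)$. Since $g(u)\le\Phi(V')+\theta$, we get
\begin{equation}\label{eq:B}
G\le\Gamma_{V'}(p_1,p_2,p_3)-\Phi(V')+\alpha d_g+4\theta .
\end{equation}

Third, start from the list $(p_1;V'),(p_2;V'),(p_3;V')$ and add the pairs $(-q_s;V)$ for $s=1,2,3$ in turn. We bound each decrease of $\Gamma$ by Lemma~\ref{lem:gamma}. For $s=1,2$, use the sublist $(p_s;V')$. By \eqref{eq:two}, the decrease is at most $J_s-\Phi(V)$. For $s=3$, use the sublist $(-q_1;V),(-q_2;V)$. By Lemma~\ref{lem:bezout} with $\beta=v$, the decrease is at most
\[
\Gamma_V(r_1,r_2)-\Gamma_V(r_1,r_2,r_3)\le\Phi(V)+vd_f-f(u+v)+2\theta .
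\]
The final list contains $(p_3;V')$ and $(-q_3;V)$, so its $\Gamma$ is at most $\Phi(V)+\Phi(V')-J_3$. Therefore
\begin{equation}\label{eq:C}
\Gamma_{V'}(p_1,p_2,p_3)\le2\Phi(V)+\Phi(V')-J_3+e+vd_f-f(u+v)+2\theta .
\end{equation}

Adding \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} gives $2J_3\le2\Phi(V)+2e+\alpha(d_f+d_g)+6\theta$.
\end{proof}

\subsection{Main lemma}

\begin{lemma}\label{lem:main}
Consider a sequence of $K$-user channels with $K\to\infty$ and gains in $\{\pm1,\dots,\pm N\}$, where $N\ge2$ may vary arbitrarily. Suppose that each satisfies \eqref{eq:standing}, with its own $\Phi$ and $R$. Then, with $t=\log K/(2\log N)$,
\[
\liminf\frac{1/R-2}{t}\ge1 .
\]
\end{lemma}

\begin{proof}
Note that $1/R-2=\epsilon/R$. If the lemma fails, we may pass to a subsequence on which $\epsilon\le Rt$ and $\epsilon/(Rt)$ converges to a limit below $1$. Fix $\eta\in(0,1/12)$. We show that this limit is at least $1-12\eta$, which is a contradiction for small $\eta$.

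Put $b=\lceil K^\eta\rceil$ and $\rho_0=\sqrt K/b^2$. Then
\begin{equation}\label{eq:t}
\frac{\log\rho_0-4\log b}{\log N}=(1-12\eta-o(1))\,t .
\end{equation}
Since $\epsilon\le Rt\le R\log K$, the errors in Lemma~\ref{lem:interp} satisfy $\epsilon/b=o(R)$ and $\gamma\le4R(\log K)/b=o(R)$.

Call a user $j\ne i$ \emph{quiet at $i$} if $\omega_i(h_{ij}x_j)\le\epsilon b/(2\sqrt K)$, and \emph{loud at $i$} otherwise. Applying Lemma~\ref{lem:absorb} to the loud users shows that each receiver has at most $484K/b^2$ of them. Passing to a further subsequence, we may assume that one of the following four cases holds throughout.

\medskip\noindent\emph{Case 1: $N\le\rho_0$.}
Let $s=1+\lfloor\log_N\rho_0\rfloor$ and $\rho=\rho_0/N^{s-1}$. Then $2\le s\le\log K$ and $1\le\rho<N$. Also
\[
(2N)^s\le4N^{2s-2}=4K/(b^4\rho^2).
\]
Lemma~\ref{lem:chain} gives a sum $C$ and a set $\mc P$ of at least $b^4\rho^2/4$ users such that
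\[
\omega_i(C)\le54s\epsilon/(b^2\rho)\quad(i\in\mc P),\qquad\Phi(C)\ge sR-o(R).
\]
Fix $i\in\mc P$. By Lemma~\ref{lem:absorb}, some other $j\in\mc P$ has $\omega_i(h_{ij}x_j)\le11\epsilon/\sqrt{|\mc P|-1}\le27\epsilon/(b^2\rho)$. For large $K$, Lemma~\ref{lem:interp} therefore applies to $T=C+h_{ij}x_j$.

The sum $h_{ij}C$ is part of $h_{ij}T$, and $h_{jj}h_{ij}x_j$ is part of $h_{jj}T$. By \eqref{eq:U1} and \eqref{eq:decode},
\[
\Phi(U)\ge\Phi(C+h_{jj}x_j)-2\gamma\ge\Phi(C)+R-\omega_j(C)-2\gamma\ge(s+1)R-o(R).
\]
Also $\Phi(T)\ge\Phi(C)$. Hence \eqref{eq:U2} gives $1-R\ge(s+\lambda)R-o(R)$, that is,
\[
\frac\epsilon R\ge s-1+\lambda-o(1)\ge\frac{\log\rho_0-4\log b}{\log N}-o(1).
\]
Since $t\ge1$ in this case, \eqref{eq:t} gives the claim.

\medskip\noindent\emph{Case 2: $\rho_0<N\le K/2$.}
More than $N$ users are quiet at receiver $1$, so two of them, $j$ and $j'$, have $|h_{1j}|=|h_{1j'}|$. Apply Lemma~\ref{lem:interp} with $\rho=\rho_0$ to $T=h_{1j}x_j+h_{1j'}x_{j'}$. The two terms of $h_{1j}(h_{jj}x_j+h_{jj'}x_{j'})$ are parts of $h_{jj}T$ and $\pm h_{jj'}T$. By \eqref{eq:U1} and \eqref{eq:conflict},
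\begin{equation}\label{eq:twoR}
\Phi(U)\ge(2-o(1))R .
\end{equation}
Since $\Phi(T)\ge R$, inequality \eqref{eq:U2} gives $(1-o(1))\lambda R\le(1+2/b)\epsilon$. The claim follows from \eqref{eq:t}.

\medskip\noindent\emph{Case 3: $\log N/\log K\to\infty$.}
Here $\epsilon\to0$, $\gamma\to0$ and $R\to1/2$. Let the integer $r\le K/2$ tend to infinity so slowly that $r(\epsilon+\gamma)\to0$. Choose a set $\mc J$ of $r$ users that are quiet at receiver $1$, and a user $j\notin\mc J$. By \eqref{eq:chainrule}, some $i\in\mc J$ satisfies
\[
\Delta\Big(h_{ij}x_j\Bigm|\sum_{k\in\mc J\setminus\{i\}}h_{kj}x_j\Big)\le\frac1r .
\]
Put $a=h_{1i}$, and apply Lemma~\ref{lem:interp} with $\rho=\rho_0$ to $T=ax_i$. For $k\in\mc J\setminus\{i\}$, Lemma~\ref{lem:rules}(c) and \eqref{eq:align} give
\[
\Delta(ah_{kj}x_j\mid U)\le\Delta(ah_{kj}x_j\mid h_{ki}T)+\Delta(h_{ki}T\mid U)\le\epsilon+\gamma .
\]
Another use of Lemma~\ref{lem:rules}(c) gives $\Delta(ah_{ij}x_j\mid U)\le1/r+r(\epsilon+\gamma)=o(1)$. Also $\Delta(ah_{ii}x_i\mid U)\le\gamma$. So \eqref{eq:conflict} again yields \eqref{eq:twoR}, and we finish as in Case~2.

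\medskip\noindent\emph{Case 4: $N>K/2$ and $\log N/\log K\to\alpha\in[1,\infty)$.}
We first select two transmitters and three receivers. By averaging, some user $j$ is loud at no more than $484K^{1-2\eta}$ receivers. Let $\mc P$ be the set of receivers at which $j$ is quiet. Then $|\mc P|\ge K/2$ for large $K$. Choose $k_1\in\mc P$ with $|h_{k_1j}|$ maximal.

Classify the other $k\in\mc P$ by $\gcd(h_{kj},h_{k_1j})$. A positive integer at most $N$ has at most $N^{o(1)}=K^{o(1)}$ divisors \cite[Theorem~315]{HW}. So some class $\mc Q$ has $K^{1-o(1)}$ members. Choose any $k_2\in\mc Q$. At most $968K^{1-2\eta}$ users are loud at $k_1$ or at $k_2$, so some $i\in\mc Q\setminus\{k_2\}$ is quiet at both. Put $k_3=i$, and
\[
p_s=h_{k_si},\qquad q_s=h_{k_sj}\qquad(s=1,2,3).
\]
These integers satisfy the hypotheses of Lemma~\ref{lem:three}, because $\gcd(q_1,q_2)=\gcd(q_1,q_3)$ and $|q_1|$ is maximal.

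Now take limits as in Section~\ref{sec:three}, and let $R$ and $\epsilon$ also denote their limits. We have $R>0$ because $1/R\le2+t$ along the sequence. Let $u=\frac12-2\eta$, and let $f,g$ be the profiles of $x_i,x_j$. Choose $\theta$-maximal sums $V\in\mc B_{x_i}(u)$ and $V'\in\mc B_{x_j}(u)$. We may assume that $x_i$ is one of the terms of $V$.

Since $K^{u+o(1)}b/\sqrt K\to0$, quietness gives
\[
\Delta(p_sV+q_sV'\mid S_{k_s})=0\quad(s=1,2),\qquad\Delta(q_3V'\mid S_i)=0 .
\]
The first equation implies $J_1,J_2\le1-R$. As $\theta$ is arbitrary, it also implies $f(u),g(u)\le1-R$. The second equation and \eqref{eq:decode} imply $J_3\ge\Phi(V')+R$.

Put $F=f(u)+g(u)-2R$, so that $0\le F\le2\epsilon$. Since $f(0),g(0)\ge R$, we have $d_f+d_g\le F/u$. Lemma~\ref{lem:three}, with $\theta\to0$, now gives
\[
R\le2(1-R)-f(u)-g(u)+\frac{\alpha F}{2u}=2\epsilon+\Big(\frac{\alpha}{2u}-1\Big)F\le\frac{\alpha\epsilon}{u}.
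\]
The last step uses $\alpha\ge1>2u$. Since $t\to1/(2\alpha)$, the limit of $\epsilon/(Rt)$ is at least $2u=1-4\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sec:final}

Take $\Phi$ from Lemma~\ref{lem:limit}, and number the users so that $R_1\ge\dots\ge R_K$. We have
\[
R_1\le\Delta(h_{11}x_1\mid h_{12}x_2)\le1-\Phi(x_2)\le1-R_2 .
\]
It follows that $R_1+\dots+R_k\le k/2$ for every $k\ge2$.

Let $k=\lceil K/(\log K)^2\rceil$. If $R_k>0$, keep only the first $k$ users. Deleting terms from $S_i$ cannot decrease $\Delta(h_{ii}x_i\mid S_i)$, so these users satisfy \eqref{eq:standing} with $R=R_k$. Lemma~\ref{lem:main} holds for every sequence of channels. Hence, for all $K$ above a threshold that depends only on $\delta$,
\[
R_k\le\frac1{2+y},\qquad\text{where }\ y=\Big(1-\frac\delta2\Big)\frac{\log k}{2\log N}.
\]
This bound also holds if $R_k=0$. With $\beta=k/K$, we obtain
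\[
\DoF(H)\le\frac k2+\frac{K-k}{2+y}=K\Big(2+\frac{(1-\beta)y}{1+\beta y/2}\Big)^{-1}.
\]
As $K\to\infty$, we have $\beta\to0$, $\beta y\le\beta\log K\to0$ and $\log k/\log K\to1$, all uniformly in $N$. The theorem follows.\qed

\section{A symmetric rational GIFC example}\label{sec:ex}

Corollary~\ref{cor:main} concerns the best matrix with a given bound on its entries. The same tools describe the individual channels $H_{p,q}$ when the gains stay fixed and users are added. The answer depends on the denominator of $p/q$.

\begin{proposition}\label{prop:sym}
Let $p,q$ be fixed coprime integers.
\begin{enumerate}
\item[(a)] If $q\ge2$, then $\DoF(H_{p,q})=(2+o(1))K\log q/\log K$ as $K\to\infty$.
\item[(b)] If $q=1$ and $p\ge1$, then $\DoF(H_{p,1})\le p^2$ for every $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The lower bound is Theorem~\ref{thm:ach}. For the upper bound, keep the first $k=\lceil K/(\log K)^2\rceil$ users, as in Section~\ref{sec:final}. Fix $\delta\in(0,1)$, and let $s=\lfloor(1-\delta)\log k/(2\log q)\rfloor$. Then $(2q)^s\le q^{2s}\le k^{1-\delta}$. If $R_k>0$, Lemma~\ref{lem:chain} with $N=q$ and $N'=|p|$ gives
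\[
1\ge\Phi(C)\ge sR_k-54s^2|p|\,k^{-\delta/2}.
\]
Thus $R_k\le(1+o(1))/s$. Since $\DoF(H_{p,q})\le k+KR_k$, letting $\delta\to0$ proves (a).

(b) Place each user independently and uniformly in one of $p$ classes $\mc J_1,\dots,\mc J_p$. Put $D_{i,a}=\Delta(x_i\mid\sum_{j\in\mc J_a\setminus\{i\}}x_j)$. Lemma~\ref{lem:rules}(d) gives $R_i\le\sum_aD_{i,a}$. The value of $D_{i,a}$ does not depend on the class of $i$. Therefore, by \eqref{eq:chainrule},
\[
\sum_iR_i\le\sum_{a=1}^p\sum_i\mathbb E[D_{i,a}]=p\sum_{a=1}^p\mathbb E\Big[\sum_{i\in\mc J_a}D_{i,a}\Big]\le p^2 .\qedhere
\]
\end{proof}

For example, let all direct gains be $1$. Cross gain $2$ then gives $(2+o(1))K/\log K$ degrees-of-freedom. Cross gain $1/2$ gives at most $4$, however many users there are.

\section{Conclusion}\label{sec:concl}

For integer gains of magnitude at most $N$, the best degrees-of-freedom per user is the reciprocal of $2+(\frac12+o(1))\log K/\log N$, with no restriction on how $N$ grows with $K$. The symmetric channel $H_{1,N}$ is asymptotically optimal throughout this range. In particular, the fewest bits per gain that allow an average of $d\in(0,1/2)$ degrees-of-freedom per user is $(d/(2-4d)+o(1))\log K$.

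These results are asymptotic in $K$. They do not determine $D(K,N)$ for any fixed $K\ge3$, and Case~4 of Lemma~\ref{lem:main} gives no explicit value of $K_0$. They also do not extend as stated to complex gains. If the direct gains are $\sqrt{-1}$ and the cross gains are $1$, real inputs keep signal and interference orthogonal for every $K$. It would be interesting to know which complex and vector channels with bounded integer entries obey a bound like that of Theorem~\ref{thm:conv}.

\end{document}
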